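\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pl}{\mathbf{P}^1}
\newcommand{\pp}{\mathbf{P}^2}
\newcommand{\hd}{\check{h}}
\newcommand{\cd}{\check{c}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frP}{\mathfrak{P}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Contact Formulas of Every Order]
{Contact Formulas of Every Order \\ for Rational Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colley, Ernstr\"om and Kennedy counted the rational plane curves of degree $d$ through $3d-3$ points having a triple contact with a given curve. We treat $m$-fold contact for every $m$ with $2\le m\le 3d$. For $m<3d$ the count is a linear form in the degree and class of the given curve, corrected by local weights at its singular branches and at certain special smooth ones. A single recursion computes the linear form for all $d$ and $m$. For quadruple contact we evaluate all the weights. For $m=3d$ we prove a multiple cover formula and extend the classical counts of flexes and sextactic points to every degree; the case $d=3$ was conjectured by Muratore.
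\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $C$ be a reduced complex plane curve of degree $c$ and class $\cd$. We say that a curve $X$ has an \emph{$m$-fold contact} with $C$ if some branch of $X$ meets $C$, at a smooth point of $C$, with intersection number $m$. For $2\le m\le 3d$, let $N_{d,m}(C)$ be the number of rational curves of degree $d$ which have such a contact and pass through $3d-m$ general points. Colley, Ernstr\"om and Kennedy \cite{CEK} computed $N_{d,3}(C)$. They proposed the extension to higher orders, and explained why it would be difficult with their method of stable lifts.

We give a recursion for \emph{characteristic numbers} $A_{d,m}$ and $B_{d,m}$ in the whole range $2\le m\le 3d$. For $m<3d$, and for any $C$ with no rational component of degree less than $m/3$, Theorem~\ref{main} states that
$$
N_{d,m}(C)=A_{d,m}\,c+B_{d,m}\,\cd-\sum_\gamma \wt_{d,m}(\gamma).
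$$
The sum is over the branches of $C$. The weight of a smooth branch is zero unless, for some $e<m/3$, a branch of a rational curve of degree $e$ meets it with intersection number greater than $3e$. That cannot happen when $m\le3$, but we show that such branches change the count for every $m$ with $4\le m<3d$. For $m=4$ we evaluate the weight of every branch, and obtain an explicit quadruple contact formula for all reduced curves containing no line (Theorem~\ref{quadruple}). For $m=3d$ we prove the formula, with no correction terms, for a general curve of degree $c\ge\max(3,d+1)$ (Theorem~\ref{maximal}). When $d=3$ this gives $6c(19c-44)$, as conjectured by Muratore \cite{Mu2}.

Curvilinear data are reviewed in \S\ref{data}, and \S\ref{families} contains the dimension estimates which take the place of arguments about group orbits. In \S\ref{divisor} we attach a divisor to the family of rational curves and show that it solves the enumerative problem. Gathmann's relations among relative invariants are summed into one identity in \S\ref{potential}. That identity yields a multiple cover formula in \S\ref{covers} and the characteristic numbers in \S\ref{recursion}, where we tabulate them through degree $4$. The contact formulas are proved in \S\ref{formulas}.

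The principle that contact with a family is measured by degree, class and local terms goes back to Halphen \cite{Hal}, and was developed with Semple bundles by Colley and Kennedy \cite{CK1,CK2}. Kock \cite{Kock} combined one triple contact with tangency conditions. Contacts of any order with a line are counted in \cite{CH}, and with a smooth cubic in \cite{CC}. Contact at an \emph{assigned} point is treated by McDuff and Siegel \cite{MS}, Muratore \cite{Mu1}, and Mikhalkin and Siegel \cite{MiS}. For smooth $C$, Gathmann's algorithm \cite{Ga} computes a virtual version of $N_{d,m}(C)$; it is our main tool. Muratore \cite{Mu2} extracted from it Cayley's number of sextactic conics. He predicted that the multiple cover formula which Gross, Pandharipande and Siebert \cite{GPS} proved in the log Calabi--Yau case would hold for $C$ of any degree, and Proposition~\ref{coverprop} confirms this.

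Two things are not done here. For $m\ge5$ we do not evaluate the nonzero weights, even for an ordinary cusp. Nor do we consider simultaneous contacts with several curves.

\section{The variety of curvilinear data}
\label{data}

For $m\ge2$, let $J_m$ be the variety of subschemes of $\pp$ of length $m$ that are supported at one point and lie on a smooth curve germ. We call such a subscheme a \emph{datum}, and say that the germ \emph{represents} it. Writing the germ as a graph gives local coordinates $x,y,y',\dots,y^{(m-1)}$ on $J_m$. Thus $J_2$ is the flag variety, and $J_m$ is the complement of the divisors at infinity in the Semple bundle variety $S_{m-1}$. Since $J_{m+1}\to J_m$ is a bundle of affine lines, $\operatorname{Pic}J_m$ is freely generated by the hyperplane classes $h$ and $\hd$ of the plane and its dual.

The \emph{contact} of a branch with a smooth germ is their intersection number. A rational curve is always reduced and irreducible. We call a datum in $J_m$ \emph{special} if, for some $e$ with $3e<m$, a branch of a rational curve of degree $e$ has contact at least $3e+1$ with a representing germ. A smooth branch is \emph{$m$-special} if its datum in $J_m$ is special. For instance, the $4$-special branches are the hyperflexes.

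All stable maps have genus zero \cite{FP}. As in \cite{CEK}, the components of the source are called \emph{twigs}. Let $f$ be a stable map of positive degree with a distinguished marking $\star$. If $\star$ lies on a noncontracted twig, we call that twig the only \emph{tooth}, and $\star$ its attachment point. Otherwise the \emph{teeth} are the twigs attached to the maximal connected contracted subcurve containing $\star$. The \emph{total contact} of $f$ with a smooth germ $F=0$ at $f(\star)$ is the sum, over the teeth, of the orders of $F\circ f$ at the attachment points.

Whether the total contact is at least $m$ depends only on the datum of the germ in $J_m$. By the argument principle, this inequality survives when maps from $\pl$ and their data pass together to a limit.

\section{Rational curves with prescribed contact}
\label{families}

The following estimates are variants of the standard ones for Severi varieties; compare \cite[\S2]{CH}.

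\begin{lem}\label{dim}
Consider an irreducible family, of dimension $\delta>0$, of distinct rational curves of degree $e$, each with a chosen branch. Let $\mu\ge1$.
\begin{enumerate}
\item If the branches have contact at least $\mu$ with a fixed smooth germ at a fixed point, then $\delta\le 3e-1-\mu$. If the curves are also singular at that point, then $\delta\le 3e-2-\mu$.
\item If each branch has contact at least $\mu$ with a fixed reduced curve at one of its smooth points, then $\delta\le 3e-\mu$.
\item If $\mu\le3e$, and each branch has multiplicity $k\ge2$ and contact at least $\mu$ with some smooth germ, then $\delta\le 3e-\mu+\lceil\mu/k\rceil-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a general member, parametrize the curves by maps $f\colon\pl\to\pp$ with the chosen branch at $t=0$. A tangent vector to the family gives a section $v$ of $f^*T\pp$, and hence a section
$$
v\wedge df\in H^0(\pl,\calO(3e-2)).
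$$
At a general member this assignment is injective, since the image curve would be constant along an integral curve of its kernel. In local coordinates $v\wedge df=(\dot x\,y_t-\dot y\,x_t)\,dt$, where dots denote derivatives along the family.

For (1) and (2), choose analytic coordinates in which the fixed curve is $y=0$. Then $y$ and $\dot y$ vanish to order at least $\mu$, so $v\wedge df$ vanishes to order at least $\mu-1$. This proves (2). If the point is fixed then $\dot x(0)=0$, and the order is at least $\mu$. If in addition the branch is singular, then $\dot x=O(t^2)$ and $x_t=O(t)$, and the order is at least $\mu+1$. If instead a second branch passes through the point, $v\wedge df$ has a zero there. This proves (1).

In (3), if $\mu\le k$ we use the fact that $df$ vanishes to order $k-1$. Otherwise there is a local parameter for which
$$
x=x_0+t^k,\qquad y=g(x)+O(t^\mu),
$$
where $x_0$ and the polynomial $g$ vary with the curve. Then
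$$
v\wedge df=\bigl(-kt^{k-1}\dot g(x)+O(t^{\mu-1})\bigr)\,dt.
$$
The order of a nonzero section of this form is either $jk-1$ with $1\le j<\lceil\mu/k\rceil$, or lies between $\mu-1$ and $3e-2$. The dimension of a space of sections is the number of orders that occur in it.
\end{proof}

In case (3), the branch determines the subscheme of length $\lceil\mu/k\rceil$ of the smooth germ. By (2), a curve with no rational component of degree less than $m/3$ has only finitely many $m$-special branches.

\begin{lem}\label{general}
Let $C$ be a general curve of degree $c\ge\max(3,e+1)$. Only finitely many rational curves $X$ of degree $e$ have a branch whose contact with $C$, at some point $p$, is at least $3e$. Each such $X$ is immersed, is smooth at $p$, has contact exactly $3e$ there, and is transverse to $C$ elsewhere. No other rational curve of degree $e'\le e$ has a branch with contact at least $3e'$ at $p$.
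\end{lem}

\begin{proof}
Let $Z$ be a subscheme of length at most $3e+1$ of an integral curve $X$ of degree $e$. The group $H^1(X,\mathcal I_Z(c))$ is dual to $\operatorname{Hom}(\mathcal I_Z(c),\omega_X)$, which vanishes because $ec-3e-1>e(e-3)$. So $Z$ imposes independent conditions on curves of degree $c$.

If the branch has multiplicity $k\ge2$, then $C$ must contain a prescribed subscheme of length $l=\lceil 3e/k\rceil$, and this subscheme lies on $X$. That is $l$ conditions on $C$. By Lemma~\ref{dim}(3) such branches depend on at most $l-1$ parameters, so they do not occur for general $C$.

Rational curves with a chosen smooth branch form an irreducible family of dimension $3e$, and each imposes $3e$ conditions on $C$. The resulting incidence variety is irreducible, of the same dimension as the space of curves $C$. Its fiber over a general $C$ is therefore finite and consists of general points. At a general point, $X$ is immersed and $p$ is a general point of $X$. The residual linear series on $X$ has no base points, so the contact is exactly $3e$ and, by Bertini's theorem, the other intersections are transverse.

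Finally, a branch with contact at least $3e'$ with $C$ at $p$ also has contact at least $3e'$ with $X$. By Lemma~\ref{dim}(2), applied to the fixed curve $X$, curves other than $X$ can have such a branch at only finitely many points of $X$.
\end{proof}

In particular, a general curve of degree $c\ge\max(3,m/3)$ has no $m$-special branch.

\section{The contact divisor}
\label{divisor}

In this section $2\le m<3d$ and $n=3d-m$. Fix general points $P_1,\dots,P_n$. Let $\Mbar\subset\Mbar_{0,n+1}(\pp,d)$ be the locus where the markings other than $\star$ map to these points. It is smooth of dimension $m$. Let $M\subset\Mbar$ be the open set of maps from $\pl$ that are birational onto their images.

Define $V\subset M\times J_m$ by the $m+1$ equations which say that $f(\star)$ is the support of the datum and that the contact there is at least $m$. Where $df(\star)\ne0$, the scheme $V$ is the graph of a morphism to $J_m$. Consider the part of $V$ where the branch has multiplicity $k\ge2$, and put $l=\lceil m/k\rceil$. By Lemma~\ref{dim}(3), after the point conditions are imposed, $f$ depends on at most $l-1$ parameters. The datum depends on $m-l$ more. Since every component of $V$ has dimension at least $m$, the graph is dense in $V$.

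The \emph{contact divisor} $H$ is the closure of the image of $V$ in $J_m$, with the multiplicities of the direct image cycle. We define the characteristic numbers by
\begin{equation}\label{class}
[H]=A_{d,m}\,h+B_{d,m}\,\hd .
\end{equation}
By properness, every datum in $H$ has total contact at least $m$ with some member of $\Mbar$.

\begin{prop}\label{enum}
In each statement below, the points $P_i$ are chosen last.
\begin{enumerate}
\item A given nonspecial datum does not lie on $H$.
\item Let $C$ be a reduced curve with no rational component of degree less than $m/3$, and let $C^\circ$ be the set of its smooth points at which it is not $m$-special. Every member of $\Mbar$ having total contact at least $m$ with $C$ at a point of $C^\circ$ lies in $M$. These maps form a reduced scheme of $N_{d,m}(C)$ points, and this is also the intersection number of $H$ with the lift of $C^\circ$ to $J_m$.
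\item Each curve counted in (2) is tangent to $C$ only once. If $n\ge2$, it is smooth at the point of contact.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $f$ has total contact at least $m$ with a germ representing a nonspecial datum. Let its noncontracted twigs cover rational curves $X_i$ of degrees $e_i$, with covering degrees $a_i$. For a tooth, let $\mu_i$ be the smaller of $3e_i$ and the contact of the corresponding branch of $X_i$. For any other twig let $\mu_i=0$. If some contact exceeds $3e_i$, then $\mu_i=3e_i\ge m$, because the datum is nonspecial. So in every case $\sum a_i\mu_i\ge m$. The nonnegative integers $\rho_i=3e_i-\mu_i$ therefore satisfy
\begin{equation}\label{budget}
\sum a_i\rho_i\le n .
\end{equation}
By Lemma~\ref{dim}(1), $X_i$ depends on at most $\max(0,\rho_i-1)$ parameters. Thus the image of $f$ depends on fewer than $n$ parameters, and cannot contain $n$ general points. This proves (1).

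Now let the point of contact $p$ vary in $C^\circ$. By the preceding argument, $p$ avoids any finite set specified in advance. By Lemma~\ref{dim}(2), the curves $X_i$ with $\rho_i=0$ belong to a finite set. They therefore miss the points $P_i$, and since they contain $p$ they must be components of $C$.

Suppose that $r$ of the $\rho_i$ are positive. The corresponding curves depend on at most $1+\sum\rho_i-r$ parameters, and this number must be at least $n$. By (\ref{budget}), $r=1$ and the twig in question has covering degree $1$. If there were another noncontracted twig, it would cover a component of $C$, of degree at least $m/3$. The first twig would then have degree at most $n/3$, and could not pass through $n$ general points. So there is just one noncontracted twig. The markings have distinct images, so stability excludes contracted twigs. Hence $f\in M$.

To prove reducedness, let $Y$ be the scheme of one-pointed birational maps having contact at least $m$ with $C^\circ$, with no point conditions. By Lemma~\ref{dim}(2), our maps are general points of $n$-dimensional components of $Y$. At such a point, $v\mapsto v\wedge df$ maps the tangent space of $Y_{\mathrm{red}}$ onto the $n$-dimensional space of all sections vanishing to order at least $m-1$ at $\star$. These sections have no further common zero. It follows that the contact is exactly $m$, and that away from $\star$ the map is an immersion with no tangency to $C$.

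Every Zariski tangent vector to $Y$ also gives a section in this space. If $v\wedge df=0$, then $v=df(\theta)$ for a rational vector field $\theta$ on $\pl$, regular away from $\star$. In the coordinates of Lemma~\ref{dim} we have $\dot y=O(t^m)$, while $y_t$ has order $m-1$. So $\theta$ vanishes at $\star$, and the tangent vector is trivial. Thus $Y$ is smooth at our points, and by generic smoothness the point conditions cut out a reduced scheme. By Lemma~\ref{dim}(1), none of the curves counted by $N_{d,m}(C)$ has its contact at one of the finitely many special points. So this scheme has $N_{d,m}(C)$ points.

The same scheme is the inverse image in $V$ of the lift of $C^\circ$. The closure of $V$ in $\Mbar\times J_m$ has no other points over the lift, so $V\to J_m$ is proper over a neighborhood of it. The projection formula completes the proof of (2).

Finally, if $n\ge2$, Lemma~\ref{dim}(1) shows that the curves singular at the point of contact depend on at most $1+(n-2)$ parameters. This completes (3).
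\end{proof}

Let $\Phi$ be a section of $\calO(A_{d,m}h+B_{d,m}\hd)$ with divisor $H$. Let $\gamma$ be a branch of a curve as in (2), with local parameter $t$. It lifts to $J_m$ for $t\neq0$, and its lift to the flag variety extends over $t=0$. Thus $\Phi$ pulls back to a nonzero meromorphic section of a line bundle on $\gamma$. The \emph{weight} $\wt_{d,m}(\gamma)$ is the order of this section at $t=0$, for general points $P_i$. It depends only on $d$, $m$ and the branch.

\section{Relative invariants and their potential}
\label{potential}

Let $C$ be smooth of degree at least $3$, so that it contains no rational curve, and let $\lambda=c_1(\calO_C(C))$. For $k\ge1$ and any $n\ge0$, let $R_k\subset\Mbar_{0,n+1}(\pp,d)$ be the locus of maps having total contact at least $k$ with $C$. Write $\ev$ and $\psi$ for the evaluation map and the cotangent class at $\star$.

Gathmann \cite[Definition 1.18]{Ga} gives $R_k$ a virtual class of codimension $k$, with $[R_1]=\ev^*[C]$. Among maps from $\pl$, the space $R_k$ is defined by the evident $k$ equations. In our situation his main result \cite[Theorem 2.6]{Ga} reads
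\begin{multline}\label{gath}
(\lambda+k\psi)\cap[R_k]=[R_{k+1}]\\
+\sum_{r\ge2}\ \sum_{k_1+\dots+k_r=k}\frac{k_1\cdots k_r}{r!}\,
[\Mbar_{0,r+1}\times R_{k_1}\times_C\dots\times_C R_{k_r}].
\end{multline}
Here $\star$ lies on a contracted subcurve with $r$ attachment points, and we sum over all distributions of the degree and the other markings. We have omitted the terms in which another marking lies on that subcurve, since they vanish when point conditions are imposed.

We will also need a local description of these classes. Let $\frP$ be the smooth Artin stack of one-pointed nodal curves of genus zero with a line bundle $L$, of nonnegative degree on each twig, and a section $s$. Let $\frP_k$ be the closure of the locus where the curve is smooth and $s$ is nonzero and vanishes to order at least $k$ at $\star$. It has codimension $k$. A hyperplane in $\mathbf P^N$ defines a smooth morphism from the space of stable maps to $\frP$. By \cite[Proposition 1.14]{Ga}, Gathmann's space for the hyperplane is the inverse image of $\frP_k$. His classes in general are pulled back from this case, so $[R_k]$ is the refined pullback of $[\frP_k]$. Likewise (\ref{gath}) is the pullback of his formula for the divisor, on $\frP_k$, of the $k$th derivative of $s$ at $\star$.

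Let $\pi_n$ be the product of the point classes at the $n$ markings other than $\star$. Set
$$
\tau_{d,n,k}=\ev_*(\pi_n\cap[R_k])\in A_{3d-n-k}(C)_{\mathbf Q},\qquad
\tau_k=\sum_{d\ge1,\,n\ge0}\tau_{d,n,k}\,q^d\frac{u^n}{n!},
$$
and define the descendant potential of the plane by
$$
\calF(z)=1+\sum_{d\ge1,\,n\ge0}q^d\frac{u^n}{n!}\,
\ev_*\left(\frac{\pi_n}{z(z-\psi)}\cap[\Mbar_{0,n+1}(\pp,d)]\right).
$$
We write $[\zeta^k]$ for the coefficient of $\zeta^k$, and expand rational functions of $z$ at infinity. The following summation of (\ref{gath}) is in the spirit of \cite{Ga2}.

\begin{prop}\label{identity}
We have
$$
\calF(z)|_C=\sum_{k\ge0}
\frac{[\zeta^k]\exp\bigl(z^{-1}\sum_{l\ge1}l\tau_l\zeta^l\bigr)}
{\prod_{j=1}^k(\lambda+jz)} .
$$
\end{prop}

\begin{proof}
Subtract $1$ from each side; both are then $O(z^{-2})$. The polynomials $G_m(z)=\prod_{j=1}^{m-1}(\lambda+jz)$, for $m\ge1$, form a basis for the polynomials in $z$. So it suffices to multiply by $G_m(z)$ and compare coefficients of $z^{-2}$.

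On the left we obtain the generating series for $\ev_*(\pi_nG_m(\psi)\cap[R_1])$. On the right, the terms with $k\ge m$ contribute only $\tau_m$, and the others contribute
$$
\sum_{r\ge2}\frac1{r!}\sum_{k=k_1+\dots+k_r<m}
\Bigl(\prod_{i=1}^r k_i\tau_{k_i}\Bigr)\,
[z^{r-2}]\prod_{j=k+1}^{m-1}(\lambda+jz).
$$
Applying (\ref{gath}) for $k=1,\dots,m-1$ in turn gives exactly this expression for the left side, because $\psi^{r-2}$ has degree $1$ on $\Mbar_{0,r+1}$.
\end{proof}

\section{Multiple covers}
\label{covers}

When there are no point conditions, the spaces $R_{3d}$ contain multiple covers. Put
$$
M_w[a]=\frac1{a^2}\binom{a(w-1)-1}{a-1}.
$$
These are the numbers of \cite[Proposition 6.1]{GPS}.

\begin{prop}\label{coverprop}
Let $C$ be smooth of degree at least $3$. Let $X$ be an immersed rational curve of degree $e$, with a branch whose contact with $C$ is exactly $w=3e$. Let $Z_a\subset R_{aw}\subset\Mbar_{0,1}(\pp,ae)$ consist of the degree $a$ covers of the normalization of $X$ which send $\star$ to this branch. Then $Z_a$ is open and closed in $R_{aw}$, and contributes $M_w[a]$ to the degree of $[R_{aw}]$.
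\end{prop}

\begin{proof}
\emph{Step 1: the problem is local.} Extend the normalization of $X$ to a local biholomorphism $S\to\pp$, where $S$ is a complex surface containing $\Gamma\cong\pl$ with $\Gamma^2=w-2$. After shrinking $S$, the inverse image of $C$ is a disjoint union $D\sqcup D'$, where $D$ meets $\Gamma$ only at the given branch. There are local coordinates in which $\Gamma$ is $y=0$ and $D$ is $y=x^w$.

Stable maps near $Z_a$ lift to $S$, and the associated pair $(L,s)$ is the product of the pairs defined by $D$ and $D'$. On the stack of two pairs with no common zero, both multiplication and first projection are smooth morphisms to $\frP$. Near the locus where the first section vanishes at $\star$, the two inverse images of $\frP_{aw}$ agree, since they are closures of the same set. We may therefore replace $(\pp,C)$ by $(S,D)$.

\emph{Step 2: the covers are isolated.} Clearly $Z_a$ is compact. We claim that, in any holomorphic family of such triples $(S,\Gamma,D)$, the covers of $\Gamma$ form an open subset of the family of spaces $R_{aw}$.

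If not, there is an analytic arc whose limit is a cover, but whose general member does not map into $\Gamma$. Each noncontracted twig of the general member degenerates to a cover of some degree $b>0$, and so meets $D$ exactly $bw$ times. Since the total contact is at least $aw$, every such twig is a tooth with contact $bw$. Passing to one tooth, and changing $a$, we may assume that the general source is $\pl$. For the same reason, the noncontracted twigs of the limit are teeth, of degrees $a_1,\dots,a_r$, each totally ramified at its attachment point.

Pull back the equation of $\Gamma$ and divide it by a suitable power of the parameter of the arc. On the $i$th tooth we obtain a nonzero meromorphic section $\sigma_i$ of a line bundle of degree $a_i(w-2)$, regular away from the attachment point. Its order $b_i$ at that point is thus at most $a_i(w-2)$.

Now consider the form $\eta=x\,dy-wy\,dx$. After the same rescaling, its pullback tends to $x\,d\sigma_i-w\sigma_i\,dx$ on a small circle around the attachment point. This limit has order exactly $a_i+b_i-1$, because $b_i\ne wa_i$. On a nearby source curve the $r$ circles bound a region of Euler characteristic $2-r$ containing $\star$. By the argument principle, the number of zeros of the pullback of $\eta$ in this region is
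$$
\sum(a_i+b_i)+r-2\le a(w-1)+r-2\le aw-2 .
$$
But $\eta=x\,dF-wF\,dx$ with $F=y-x^w$, so the pullback vanishes to order at least $aw-1$ at $\star$. This contradiction proves the claim.

The stable maps near $Z_a$ are unobstructed, since $\Gamma^2>0$. By the claim and conservation of number, the contribution $\nu_a$ of $Z_a$ is constant in families of triples. Deform $S$ to the normal bundle of $\Gamma$, with local coordinates $x$ and $y/\epsilon$, and use the curves $y/\epsilon=x^w$. In the limit, $D$ is the graph of a local section with a zero of order $w$, and any two such graphs can be deformed into each other. So we may assume that $S$ is the total space of $\calO(w-2)$, with its standard coordinates, and that $D$ is the affine line $y=x^w$.

\emph{Step 3: a residue.} The group $\mathbf C^*$ acts on this pair, with tangent weights $\theta$ and $w\theta$ at the origin. Since (\ref{gath}) is pulled back from $\frP$, it holds equivariantly. Hence so does Proposition~\ref{identity}, with $u=0$ and with direct images defined by localization. Restrict all classes to the origin. Then $\lambda=w\theta$ and $\tau_{b,0,k}=0$ for $k>bw$. Moreover $\tau_{b,0,bw}=\nu_b\theta$, because all fixed maps land in $\Gamma$.

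The coefficient of $q^a$ on each side of the identity is a rational function of $z$. We put $\theta=a$ and compare residues at $z=-1$. On the right, only the term $k=aw$ has a pole there, and it involves only the classes $\tau_{b,0,bw}$. Its residue is
$$
\frac{[q^a]\,G^{-aw}}{(aw)!},\qquad\text{where } G=\exp\sum_{b\ge1}b\nu_bq^b .
$$

On the left, consider a fixed locus on which $\star$ maps to the origin. The weight of $\psi$ is $0$ if $\star$ lies on a contracted twig, and $-a/b$ if it lies on a twig of degree $b$. So the pole comes only from the map $t\mapsto t^a$, which has $a$ automorphisms. The tangent weights at this map are $1,\dots,a$ and $-2,\dots,-a$ along $\Gamma$, and $2a,\dots,aw$ in the normal direction. Their product is
$$
E=(-1)^{a-1}(a!)^2\,\frac{(aw)!}{(2a-1)!}.
$$
The map contributes $a^2w/(aEz(z+1))$, whose residue is $-aw/E$. Therefore
$$
[q^a]\,G^{-aw}=(-1)^aw\binom{2a-1}{a}\qquad(a\ge1).
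$$

These equations determine $G$ recursively. By Lagrange inversion, the solution of $G=1+qG^{w-1}$ satisfies
$$
[q^a]\,G^r=\frac ra\binom{a(w-1)+r-1}{a-1}.
$$
Putting $r=-aw$ shows that it satisfies our equations. Differentiating at $r=0$ gives $\nu_a=M_w[a]$.
\end{proof}

\section{Determining the characteristic numbers}
\label{recursion}

Write $\calF(1)\equiv\sum_{d\ge0}F_d(u)q^d \pmod{h^2}$. Let $K_e=1,1,12,620,\dots$ be Kontsevich's number of rational curves of degree $e$ through $3e-1$ points. The polynomials $F_d$ are known from Givental's formula and the quantum differential equation for the product $h*h$ \cite{Gi}. Explicitly, $F_0=1$, $F_d(0)=\prod_{j=1}^d(j+h)^{-3}$, and
$$
F_d'=(d+h)^2F_d-\sum_{e=1}^de^2K_e
\left(e(d-e+h)\frac{u^{3e-1}}{(3e-1)!}+\frac{u^{3e-2}}{(3e-2)!}\right)F_{d-e}.
$$

Now work over $\mathbf Q[h,\hd]/(h,\hd)^2$. Form the series
$$
\calW=\sum_{d,k\ge1}k\zeta^kq^d\left(T_{d,k}\frac{u^{3d-k-1}}{(3d-k-1)!}
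+\bigl(\tilde A_{d,k}h+\tilde B_{d,k}\hd\bigr)\frac{u^{3d-k}}{(3d-k)!}\right),
$$
omitting terms with negative exponents, and impose the equation
\begin{equation}\label{rec}
\sum_{d\ge0}F_d(u)q^d=\sum_{k\ge0}\frac{[\zeta^k]\exp\calW}{\prod_{j=1}^k(j+h+\hd)} .
\end{equation}
For $n=3d-m$, the coefficient of $q^du^n/n!$ on the right is
$$
\frac{(m-1)T_{d,m-1}}{\prod_{j=1}^{m-1}(j+h+\hd)}
+\frac{\tilde A_{d,m}h+\tilde B_{d,m}\hd}{(m-1)!}
$$
plus terms involving only smaller degrees. Hence (\ref{rec}) determines all the numbers $T$, $\tilde A$ and $\tilde B$ recursively. Its specialization to $u=h=\hd=0$ is the local tangency case of \cite[Theorem A]{MiS}.

\begin{thm}\label{recthm}
\begin{enumerate}
\item If $C$ is smooth of degree at least $3$, then $\tau_{d,3d-m,m}$ has degree $\tilde A_{d,m}c+\tilde B_{d,m}\cd$.
\item For $2\le m<3d$ we have $A_{d,m}=\tilde A_{d,m}$ and $B_{d,m}=\tilde B_{d,m}$.
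\item For $3\le m<3d$, the degree of $H$ over $J_{m-1}$ is $T_{d,m-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Map $h$ and $\hd$ to the classes of degrees $c$ and $\cd=c(c-1)$ in $H^2(C)$. Then $h+\hd$ goes to $\lambda$, and (\ref{rec}) becomes the identity of Proposition~\ref{identity} at $z=1$. The uniqueness of the solution gives (1), and also $\tau_{d,3d-m,m-1}=T_{d,m-1}[C]$.

Take $C$ general of large degree. Then $C^\circ=C$, by Lemma~\ref{general}. By Proposition~\ref{enum}(2) and (\ref{class}), the degree of $\tau_{d,3d-m,m}$ is $A_{d,m}c+B_{d,m}\cd$. This holds for all large $c$, which proves (2).

For (3), let $p$ be a general point of this curve, and consider the members of $\Mbar$ with total contact at least $m-1$ at $p$. In the notation of (\ref{budget}) we now have $\sum a_i\rho_i\le n+1$. Every $\rho_i$ is positive, since $p$ is general, and $\sum(\rho_i-1)\ge n$. So these maps lie in $M$. They are general points of $(n+1)$-dimensional components of the scheme $Y$ for contact $m-1$. As we have seen, $Y$ is smooth there, and the curves are smooth at $p$. Thus $T_{d,m-1}$ counts the points of $V$ over a general datum in $J_{m-1}$.
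\end{proof}

In the remaining case $m=3d$, we define the characteristic numbers recursively by
\begin{equation}\label{maxdef}
\sum_{ae=d}M_{3e}[a]\,(A_{e,3e},B_{e,3e})=(\tilde A_{d,3d},\tilde B_{d,3d}).
\end{equation}
The values through degree $4$ appear in Table~\ref{table}. The rows $m=2$ and $m=3$ agree with \cite{CEK}.

\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c||cccc}
$m$ & $d=1$ & $d=2$ & $d=3$ & $d=4$\\ \hline\hline
2 & $(0,1)$ & $(2,1)$ & $(36,12)$ & $(2184,620)$\\
3 & $(-3,3)$ & $(0,3)$ & $(21,30)$ & $(1452,1284)$\\
4 & & $(-4,6)$ & $(-8,52)$ & $(408,1908)$\\
5 & & $(-10,10)$ & $(-45,75)$ & $(-690,2395)$\\
6 & & $(-15,12)$ & $(-84,96)$ & $(-1632,2688)$\\
7 & & & $(-119,112)$ & $(-2296,2772)$\\
8 & & & $(-144,120)$ & $(-2640,2664)$\\
9 & & & $(-150,114)$ & $(-2682,2403)$\\
10 & & & & $(-2480,2040)$\\
11 & & & & $(-2112,1628)$\\
12 & & & & $(-1620,1182)$
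\end{tabular}}
\end{center}
\medskip
\caption{The characteristic numbers $(A_{d,m},B_{d,m})$.}
\label{table}
\end{table}

\section{Contact formulas}
\label{formulas}

\begin{thm}\label{main}
Let $2\le m<3d$, and let $C$ be a reduced curve with no rational component of degree less than $m/3$. Then
$$
N_{d,m}(C)=A_{d,m}\,c+B_{d,m}\,\cd-\sum_\gamma\wt_{d,m}(\gamma),
$$
where the coefficients are determined by (\ref{rec}), and the sum is over the finitely many branches of $C$ that are singular or $m$-special. Smooth branches have nonnegative weight. In particular
\begin{equation}\label{clean}
N_{d,m}(C)=A_{d,m}\,c+B_{d,m}\,\cd
\end{equation}
whenever all branches of $C$ are smooth and none is $m$-special. This is the case for every smooth cubic, and for a general curve of degree $c\ge\max(3,m/3)$.
\end{thm}

\begin{proof}
On the normalization of $C$, the section $\Phi$ gives a rational section of a line bundle of degree $A_{d,m}c+B_{d,m}\cd$. By Proposition~\ref{enum}(2) it has $N_{d,m}(C)$ zeros on $C^\circ$, and its orders at the remaining points are the weights. It is regular at a smooth branch, and by Proposition~\ref{enum}(1) it is nonzero there unless the branch is $m$-special. The last assertion follows from B\'ezout's theorem and Lemma~\ref{general}.
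\end{proof}

The formula of \cite{CEK} gives the same number for all smooth curves of a given degree. The next result shows that no formula of higher order, with at least one point condition, can have this property.

\begin{prop}\label{sharp}
If $4\le m<3d$, there is a smooth curve $C$ of degree at least $m$ for which $N_{d,m}(C)<A_{d,m}c+B_{d,m}\cd$.
\end{prop}

\begin{proof}
Write $m=3e+1+k$ with $0\le k\le2$, so that $1\le e<d$. Let $X$ be a rational curve of degree $e$, and let $C$ be a smooth curve of large degree having contact exactly $3e+1$ with $X$ at a smooth point $p$ of $X$. We must show that the datum of $C$ at $p$ lies on $H$.

Since $n=3(d-e)-1-k$, some rational curve $X'$ of degree $d-e$ passes through the points $P_i$ and has a branch with contact exactly $k$ at $p$. (If $k=0$, then $X'$ misses $p$.) Because the flag variety is homogeneous, there are finitely many such curves, both for our datum and for nearby ones. If $k=0$, join the normalizations of $X$ and $X'$ over a point of intersection, and place $\star$ at $p$. If $k>0$, attach both at $p$ to a contracted twig carrying $\star$. In either case we obtain a member of $\Mbar$ with total contact $m$.

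Represent the nearby data by a family of smooth curves of large degree. In $\Mbar\times J_m$, the locus of total contact at least $m$ is cut out of the inverse image of $\frP_m$ by one equation, which puts $f(\star)$ at the support of the datum. This locus therefore has dimension at least $m$ at our point.

Its nearby members with reducible source have the same dual graph and the same contacts as ours. Indeed, contacts cannot increase, and if $k>0$ then smoothing just one node would leave $\star$ on a twig with contact less than $m$. These members depend on at most $3e+k=m-1$ parameters: $3e$ for the pointed curve $X$, and $k$ for the rest of the datum. Hence our point is a limit of points of $V$.
\end{proof}

We turn to contact of the highest order.

\begin{thm}\label{maximal}
Let $C$ be a general curve of degree $c\ge\max(3,d+1)$. The number of rational curves of degree $d$ having a $3d$-fold contact with $C$ is
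$$
N_{d,3d}(C)=A_{d,3d}\,c+B_{d,3d}\,c(c-1),
$$
where the coefficients are determined by (\ref{rec}) and (\ref{maxdef}).
\end{thm}

\begin{proof}
Consider a member of $R_{3d}\subset\Mbar_{0,1}(\pp,d)$. By Lemma~\ref{general}, a tooth contributes at most three times its degree to the total contact. So every noncontracted twig is a tooth, and covers a curve of some degree $e$ having contact $3e$ at $f(\star)$. By the same lemma, all these curves coincide. Thus $R_{3d}$ is the disjoint union of the loci $Z_a$ of Proposition~\ref{coverprop}, and Theorem~\ref{recthm}(1) gives
$$
\sum_{ae=d}M_{3e}[a]\,N_{e,3e}(C)=\tilde A_{d,3d}\,c+\tilde B_{d,3d}\,\cd .
$$
The result follows from (\ref{maxdef}) by induction on $d$.
\end{proof}

For $d=1,2,3,4$ we obtain
$$
3c(c-2),\qquad 3c(4c-9),\qquad 6c(19c-44),\qquad 6c(197c-467).
$$
The first two are the numbers of Pl\"ucker and Cayley. The third proves Muratore's conjecture for $c\ge4$. Its one other case, the number $234$ for $c=3$, was already known; see \cite{Mu2}.

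Finally we evaluate the weights for quadruple contact. At a branch $\gamma$, choose affine coordinates in which the tangent line is $y=0$. Let $a(\gamma)$ be the multiplicity and $b(\gamma)$ the contact with the tangent line. Let $\kappa'(\gamma)\ge0$ be the order of the pole of $d^3y/dx^3$, in a local parameter of the branch. For example $\kappa'=3$ for an ordinary cusp, and $\kappa'=1$ for $y^2=x^5$. Set
$$
\kappa'(C)=\sum_\gamma\kappa'(\gamma),\qquad
\iota'(C)=\sum_\gamma\max\bigl(0,\,b(\gamma)-3a(\gamma)\bigr).
$$

\begin{thm}\label{quadruple}
If $d\ge2$ and $C$ is any reduced curve containing no line, then
$$
N_{d,4}(C)=A_{d,4}\,c+B_{d,4}\,\cd+T_{d,3}\,\kappa'(C)-(d-1)K_{d-1}\,\iota'(C).
$$
\end{thm}

\begin{proof}
Put $T=T_{d,3}$. Locally $\Phi$ is a polynomial in $y''$ and $y'''$, whose coefficients are functions of the flag. We claim that it involves only monomials $(y'')^i(y''')^j$ with $i+2j\le2T$, and that the coefficient of $(y''')^T$ is nonzero at a general flag. By Theorem~\ref{recthm}(3) it is enough to show the following. If members of $M$ have a fixed general flag at $\star$, and $(y'',y''')$ tends to infinity, then $y''\to\infty$ and $y'''=O((y'')^2)$.

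The limit of such maps in $\Mbar_{0,1}(\pp,d)$ has $df(\star)=0$. This locus has dimension $3d-2$. So only finitely many of its members pass through the $3d-4$ points and send $\star$ to the given point, and they are general in the locus. The direction of the flag, which we take to be the $x$-axis, is general with respect to them. They are of two kinds.

In the first kind, the source is $\pl$ and the second derivative at $\star$ is nonzero. The nearby maps have $x=\epsilon t+O(t^2)$ and $y=\beta t^2+O(t^3)$, where $\epsilon\to0$ and $\beta$ has a nonzero limit. Then $y''=2\beta/\epsilon^2$ and $y'''=O(\epsilon^{-4})$.

In the second kind, $\star$ lies on a contracted twig joining two teeth with independent tangent vectors $v_1$ and $v_2$. If $s_1$ and $s_2$ are smoothing parameters for the nodes, then near $\star$ the nearby maps are
$$
t\mapsto s_1v_1\frac{t}{t-1}+s_2v_2\frac{t}{t+1}+o(|s_1|+|s_2|).
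$$
The direction at $t=0$ is general, so $s_1/s_2$ has a finite nonzero limit. After magnification by $1/s_1$ the maps converge to a smooth conic. Hence $y''$ is of the exact order of $1/s_1$, and $y'''=O(1/s_1^2)$. This proves the claim.

Now let $\gamma$ be a branch, with invariants $a$ and $b$. By homogeneity its flag is general with respect to the points $P_i$. Suppose first that $y'''$ has a pole; then $b<3a$. We have $(y'')^2/y'''\to0$, since this quotient has order $b-a$ if $b<2a$, while $y''$ is bounded if $b\ge2a$. So the monomial $(y''')^T$ dominates, and $\wt_{d,4}(\gamma)=-T\kappa'(\gamma)$.

If $y'''$ has no pole, then the lift of $\gamma$ has a limit in $J_4$. When $b\le3a$ this datum does not lie on a line, and the weight is zero by Proposition~\ref{enum}(1).

When $b>3a$, the limit is the datum of a line $\ell$. Consider a member of $\Mbar$ having total contact at least $4$ with it. One of its teeth covers $\ell$, for otherwise the proof of Proposition~\ref{enum}(1) would apply. The rest of the image has degree at most $d-1$ and contains $3(d-1)-1$ general points. So it is one of $K_{d-1}$ rational curves, attached to $\ell$ at one of $d-1$ transverse intersections away from $\star$.

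Near each of these $(d-1)K_{d-1}$ maps, the flag at $\star$ and a smoothing parameter $\epsilon$ are coordinates on $\Mbar$. Both $y''$ and $y'''$ vanish when $\epsilon=0$. Vary $\epsilon$ with the flag fixed. The first-order displacement of $\ell$ is a section of $\calO(1)$ whose only pole is a simple one at the node. It has just two zeros, so its order at $\star$ is exactly $2$. Thus $y''$ is $\epsilon$ times a unit, and the corresponding sheet of $H$ has an equation $y'''=gy''$ with $g$ holomorphic. Along $\gamma$ this equation vanishes to order $b-3a$. Hence $\wt_{d,4}(\gamma)=(d-1)K_{d-1}(b-3a)$, and Theorem~\ref{main} gives the formula.
\end{proof}

The first cases are shown in Table~\ref{quadtable}. For $m=3$ the corresponding argument is immediate. There are no special data, and $\Phi$ has degree $T_{d,2}$ in $y''$, so the correction is $T_{d,2}$ times the total order of the poles of $y''$. This recovers the triple contact formula of \cite{CEK} for $d\ge2$.

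\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
$d$ & $N_{d,4}(C)$\\ \hline
2 & $-4c+6\cd+\kappa'-\iota'$\\
3 & $-8c+52\cd+9\kappa'-2\iota'$\\
4 & $408c+1908\cd+335\kappa'-36\iota'$
\end{tabular}}
\end{center}
\medskip
\caption{Quadruple contact formulas.}
\label{quadtable}
\end{table}

\end{document}
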